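\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Open Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Shadow covering by rigid motions]{Volume bounds for shadow covering by rigid motions and affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ and $L$ be compact convex sets in $\RR^n$, where $n\geq 2$. Suppose that, for each direction $u$, the orthogonal projection $K_u$ can be moved into the projection $L_u$ by a rigid motion of $u^\perp$, or merely by a volume-preserving affine map. It is shown that
$$V_n(K)\leq \frac{4\pi^2}{e}\,V_n(L).$$
A bound independent of the dimension had been obtained for translations by Chen, Khovanova and Klain. For rigid motions the available bound, due to Ball, was of order $\sqrt n$.

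For projections of any co-dimension $d$, the same covering condition is shown to imply $V_n(K)\leq C^d\,V_n(L)$, with an absolute constant $C$. The proofs rest on a converse to the local Loomis--Whitney inequality. Some open questions conclude the article.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be compact convex sets in $\RR^n$, and fix $1\leq k<n$. Assume that each $k$-dimensional orthogonal projection (shadow) of $K$ fits inside the corresponding shadow of $L$ after being suitably moved, where the motion may change from one shadow to the next. By how much can the volume of $K$ exceed that of $L$? How does the answer depend on the motions allowed?

Two extreme cases have been studied. If only translations are allowed, then $K$ may have the larger volume \cite{Klain-Shadow}, but Chen, Khovanova and Klain \cite{CKK} proved that
$$V_n(K)\leq 2.942\,V_n(L)$$
for shadows on hyperplanes, in every dimension. For shadows of fixed co-dimension $d$ they obtained a bound that tends to $e^d$ as $n\to\infty$. At the other extreme, one asks only that each shadow of $K$ have smaller volume than that of $L$. This is Shephard's problem, and here no universal bound exists. Ball \cite{Ball} showed that for hyperplane shadows the largest possible volume ratio has order $\sqrt n$.

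Covering by rigid motions lies between these extremes. It is raised in \cite{Klain-Circ}, and it is the problem with which \cite{CKK} ends. The results for translations depend on Helly's theorem, which applies because the translations that carry one convex set into another form a convex set. Nothing similar holds for rotations. Alfonseca and Cordier \cite{AC} constructed bodies for which each shadow of $K$ can be rotated into that of $L$, although $K$ cannot be rotated into $L$. As far as we know, the best general volume bound for hyperplane shadows has remained that of Ball, which ignores the covering altogether.

We show that a universal bound does hold for rigid motions, and indeed for the largest group of affine maps for which the question makes sense. Call an affine map \emph{unimodular} if its linear part has determinant $\pm1$.

\begin{maintheorem}
Let $K$ and $L$ be compact convex sets in $\RR^n$, and let $1\leq d\leq n-1$. Suppose that, for every subspace $\xi$ of co-dimension $d$, some unimodular map of $\xi$ carries the projection $K_\xi$ into the projection $L_\xi$. Then
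$$V_n(K)\leq C^{\,d}\,V_n(L),$$
where $C$ is an absolute constant. If $d=1$, then
$$V_n(K)\leq\frac{4\pi^2}{e}\,V_n(L)\leq 14.53\,V_n(L).$$
\end{maintheorem}

Thus the volume bounds of \cite{CKK} keep their form, with larger constants, when translations are replaced by arbitrary unimodular maps. No relation is assumed between the maps used for different shadows, and the bodies need not be symmetric. The constants are not claimed to be sharp, and the conjecture of \cite{CKK} on the constant for translations is not addressed here.

The proof plays shadows against shadows of shadows. If $K$ has smaller shadows than $L$ but much greater volume, then \emph{every} shadow of $K$ of co-dimension $2d$ must be much smaller than that of $L$. On the other hand, if $K_\xi$ can be moved into $L_\xi$ and fills a fair part of it, then \emph{some} shadow of $K_\xi$ is comparable to that of $L_\xi$. These two facts conflict at the subspace $\xi$ where the ratio of the volumes of the shadows is largest.

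Section~\ref{sec.backg} collects the classical results that we use. In Section~\ref{sec.cov} shadows are measured by means of the covariogram, and the second fact above is proved for $d=1$. The first fact is proved for $d=1$ in Section~\ref{sec.twice}. Section~\ref{sec.hyper} combines them, under a hypothesis that also lets the shadows change shape in non-affine ways. Section~\ref{sec.dim} treats all co-dimensions, and Section~\ref{sec.conclusion} lists open questions.

The lower dimensional Shephard problem was studied by Giannopoulos and Koldobsky \cite{GK}. Their argument, together with a recent estimate of Paouris and Pathak \cite{PP}, bounds the volume ratio by $(C\sqrt{\log(en/k)})^{\,n}$ when only the volumes of the $k$-dimensional shadows are compared. When $d>n/2$, our proof is a short variant of the polar integration used for sections in \cite{AC}. The substance of the Main Theorem lies in the range where $d$ is small compared to $n$, so that no loss depending on $n$ can be afforded.

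\section{Background}
\label{sec.backg}

A \emph{convex body} is a compact convex set with interior. We write $V_j$ for $j$-dimensional volume, with the convention that a point has $V_0=1$. The orthogonal projection of $M$ onto a subspace $\xi$ is $M_\xi$, and $M_u$ denotes the projection onto $u^\perp$ when $u$ is a unit vector. ``Symmetric'' means symmetric about the origin, and $A^\circ$ is the polar of $A$.

The Main Theorem is trivial if $V_n(K)=0$. If $V_n(K)>0$, its hypothesis forces every shadow $L_\xi$ to have interior, so $L$ has interior too. We therefore deal only with convex bodies from now on.

The following facts about mixed volumes can be found in \cite{Schneider}. The mixed volume $V_{n-1,1}(M,Q)$ is continuous and Minkowski linear in $Q$. If $Q$ lies in a $j$-dimensional subspace $H$, then
\begin{equation}
\binom nj V_{n-j,j}(M,Q)=V_j(Q)\,V_{n-j}(M_{H^\perp}).
\label{flat}
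\end{equation}
Minkowski's quadratic inequality states that
\begin{equation}
V_n(M)\,V_{n-2,2}(M,Q)\leq V_{n-1,1}(M,Q)^2.
\label{mink}
\end{equation}

Let $A\subseteq\RR^m$ be a symmetric convex body, and let $\kappa_m$ be the volume of the unit ball. The Blaschke--Santal\'o inequality \cite{Schneider} and the Bourgain--Milman inequality \cite{BM} give
\begin{equation}
c_0^m\kappa_m^2\leq V_m(A)V_m(A^\circ)\leq\kappa_m^2,
\label{santalo}
\end{equation}
where $c_0>0$ is an absolute constant. Rogers and Shephard \cite{RS1,RS2} proved that, for every convex body $M\subseteq\RR^m$ and every $j$-dimensional subspace $H$,
\begin{align}
V_m(M-M)&\leq\binom{2m}{m}V_m(M),\label{rs1}\\
V_j(M\cap H)\,V_{m-j}(M_{H^\perp})&\leq\binom mj V_m(M).\label{rs2}
\end{align}

The remaining results are needed only for $d>1$.

\begin{theorem}[Berwald \cite{Berwald}]
If $f\geq0$ is concave on a convex body $D\subseteq\RR^N$, then
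$$\left(\binom{N+p}{N}\frac{1}{V_N(D)}\int_D f^p\right)^{1/p}$$
is a non-increasing function of $p>0$.
\label{berwald}
\end{theorem}

\begin{theorem}[V. Milman \cite{Milman}; see {\cite[Chapter 7]{Pisier}}]
There is an absolute constant $c_1>0$ such that, for each symmetric convex body $A\subseteq\RR^m$, some symmetric ellipsoid $\EE$ satisfies
$$V_m(\EE)=V_m(A)\quad\hbox{and}\quad V_m(A\cap\EE)\geq c_1^m\,V_m(A).$$
\label{milman}
\end{theorem}

\begin{theorem}[Grinberg \cite{Grinberg}]
Let $A\subseteq\RR^m$ be a symmetric convex body. The average of $V_j(A\cap F)^m$ over all $j$-dimensional subspaces $F$ is unchanged when a unimodular linear map is applied to $A$.
\label{grinberg}
\end{theorem}

Finally, the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW} implies that, for a convex body $A\subseteq\RR^n$,
\begin{equation}
V_n(A)^k=b_{n,k}\int\!\!\int_{(A\cap\xi)^k}|\det(x_1,\dots,x_k)|^{n-k}\,dx_1\cdots dx_k\,d\xi.
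\label{bp}
\end{equation}
Here $\xi$ ranges over the $k$-dimensional subspaces, the determinant is taken in $\xi$, and $b_{n,k}>0$ does not depend on $A$.

\section{Measuring shadows with the covariogram}
\label{sec.cov}

Let $M\subseteq\RR^n$ be a convex body, where $n\geq1$. Its normalized \emph{covariogram} is
$$g_M(x)=\frac{V_n(M\cap(M+x))}{V_n(M)}.$$
This function is even and continuous, and $g_M(0)=1$. It is log-concave by the Brunn--Minkowski inequality.

For a unit vector $u$ and $z\in M_u$, let $\ell(z)$ be the length of the chord of $M$ that projects to $z$. Then
\begin{equation}
V_n(M)\,g_M(ru)=\int_{M_u}(\ell(z)-r)_+\,dz\qquad(r\geq0).
\label{chords}
\end{equation}
Define
$$\|ru\|_M=r\,\frac{V_{n-1}(M_u)}{V_n(M)}\qquad(r\geq0).$$
By Cauchy's projection formula, $\|\cdot\|_M$ is a norm. By~(\ref{chords}), the right derivative of $r\mapsto g_M(rx)$ at $r=0$ is $-\|x\|_M$. Log-concavity therefore gives
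\begin{equation}
g_M(x)\leq e^{-\|x\|_M}.
\label{exp}
\end{equation}
This estimate is well known; see Schmuckenschl\"ager \cite{Schm} and Gardner and Zhang \cite{GZ}. If $\psi$ is an invertible affine map with linear part $T$, then
\begin{equation}
g_{\psi M}(Tx)=g_M(x),\quad\hbox{and hence}\quad\|Tx\|_{\psi M}=\|x\|_M.
\label{covar}
\end{equation}

For a subspace $H$ of dimension $j\geq1$, put
$$\mu_M(H)=\frac{V_n(M)}{V_{n-j}(M_{H^\perp})}.$$
This is the mean volume of the sections of $M$ parallel to $H$. The next proposition converts shadows of $M$ into central sections of $g_M$, at a cost that does not depend on $n$.

\begin{proposition}
If $\dim H=j$, then
$$\mu_M(H)\leq\int_Hg_M(x)\,dx\leq4^j\,\mu_M(H).$$
\label{dict}
\end{proposition}

\begin{proof}
For $z\in M_{H^\perp}$ let $a(z)=V_j(M\cap(H+z))$, and let a bar denote the mean over $M_{H^\perp}$. Fubini's theorem gives
$$V_n(M)=\int a(z)\,dz\quad\hbox{and}\quad V_n(M)\int_Hg_M=\int a(z)^2\,dz.$$
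Hence $\mu_M(H)=\overline a$ and $\int_Hg_M=\overline{a^2}/\overline a$. The first inequality is now the Cauchy--Schwarz inequality.

The second is trivial if $j=n$. Otherwise put $N=n-j$. The function $a^{1/j}$ is concave by the Brunn--Minkowski inequality, so Theorem~\ref{berwald}, with $p=j$ and $p=2j$, yields
$$\frac{\overline{a^2}}{(\overline a)^2}\leq\frac{\binom{N+j}{j}^2}{\binom{N+2j}{2j}}=\binom{2j}{j}\prod_{i=1}^j\frac{N+i}{N+j+i}\leq4^j.\qedhere$$
\end{proof}

A subset that fills a fair part of a convex body also fills a fair part of each of its shadows.

\begin{proposition}
Let $P\subseteq Q$ be convex bodies in $\RR^m$, let $v$ be a unit vector, and let $\sigma=V_{m-1}(P_v)/V_{m-1}(Q_v)$. Then
$$V_m(P)\leq\sigma\Big(1+\log\frac1\sigma\Big)V_m(Q).$$
\label{subset}
\end{proposition}

\begin{proof}
Let $\ell$ be the chord length function of $Q$ in the direction $v$. Let $r\geq0$ and $t=r\|v\|_Q$. By~(\ref{chords}) and~(\ref{exp}),
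$$V_m(P)\leq\int_{P_v}\ell\leq r\,V_{m-1}(P_v)+\int_{Q_v}(\ell-r)_+\leq(\sigma t+e^{-t})\,V_m(Q).$$
Choose $r$ so that $t=\log(1/\sigma)$.
\end{proof}

For hyperplane shadows, we need only one property of unimodular maps: they cannot enlarge all the shadows of a body at once.

\begin{proposition}
Let $P\subseteq\RR^m$ be a convex body, and let $\psi$ be unimodular. There is a unit vector $v$ such that
$$V_{m-1}((\psi P)_v)\leq V_{m-1}(P_v).$$
\label{direction}
\end{proposition}

\begin{proof}
Otherwise, since $V_m(\psi P)=V_m(P)$, we would have $\|v\|_{\psi P}>\|v\|_P$ for all unit vectors $v$. But the unit balls of these two norms have the same volume, by~(\ref{covar}).
\end{proof}

\section{Shadows of shadows}
\label{sec.twice}

Let $G$ be a $2$-dimensional subspace of $\RR^n$, and let $\eta=G^\perp$. Denote by $Z_M$ the symmetric convex body in $G$ whose support function is the restriction of $\|\cdot\|_M$ to $G$. This body records the shadows of $M$ along the directions in $G$. The next theorem says that these hyperplane shadows determine the shadow on $\eta$, up to a universal factor.

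\begin{theorem}
For every convex body $M\subseteq\RR^n$,
$$\frac{1}{2\pi^2}\,V_2(Z_M)\leq\frac{V_{n-2}(M_\eta)}{V_n(M)}\leq\frac{n-1}{2n}\,V_2(Z_M).$$
\label{twosided}
\end{theorem}

The upper bound is a form of the local Loomis--Whitney inequality of Giannopoulos, Hartzoulaki and Paouris \cite{GHP}. Indeed, if $u,v$ is an orthonormal basis of $G$, then $V_2(Z_M)\leq4\|u\|_M\|v\|_M$, and one recovers
$$V_n(M)\,V_{n-2}(M_\eta)\leq\tfrac{2(n-1)}{n}\,V_{n-1}(M_u)\,V_{n-1}(M_v).$$
The lower bound is a converse. To prove it, we adapt the covariogram proof of Zhang's projection inequality \cite{GZ}, integrating over $G$ alone.

\begin{proof}
The unit ball of $\|\cdot\|_M$ in $G$ is the polar $Z_M^\circ$, taken in $G$. By Proposition~\ref{dict}, (\ref{exp}) and the upper bound in~(\ref{santalo}),
$$\frac{V_n(M)}{V_{n-2}(M_\eta)}\leq\int_Gg_M\leq\int_Ge^{-\|x\|_M}\,dx=2\,V_2(Z_M^\circ)\leq\frac{2\pi^2}{V_2(Z_M)}.$$
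This is the lower bound.

Next, let $J$ be a quarter turn of $G$. A symmetric polygon $Q\subseteq G$ is a sum of pairwise non-parallel segments $[-x_i/2,x_i/2]$. Its edges have lengths $|x_i|$ and normal directions $\pm Jx_i$. By~(\ref{flat}) with $j=1$ and Minkowski linearity,
$$n\,V_{n-1,1}(M,Q)=V_n(M)\sum_i\|x_i\|_M=V_n(M)\,V_{1,1}(Q,JZ_M),$$
where the last factor is the mixed area in $G$. By continuity, the outer terms agree for every symmetric convex body $Q\subseteq G$.

Take $Q=JZ_M$. This identity and~(\ref{flat}) with $j=2$ give
$$V_{n-1,1}(M,Q)=\frac{V_n(M)V_2(Z_M)}{n},\qquad V_{n-2,2}(M,Q)=\frac{V_2(Z_M)V_{n-2}(M_\eta)}{\binom n2}.$$
Substituting into~(\ref{mink}) yields the upper bound.
\end{proof}

\begin{corollary}
Let $K,L\subseteq\RR^n$ be convex bodies such that $V_{n-1}(K_u)\leq\delta\,V_{n-1}(L_u)$ for every unit vector $u$. Then, for every subspace $\eta$ of co-dimension $2$,
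$$V_n(K)\,V_{n-2}(K_\eta)\leq\pi^2\delta^2\,V_n(L)\,V_{n-2}(L_\eta).$$
\label{twice}
\end{corollary}

\begin{proof}
Let $R=V_n(K)/V_n(L)$. The hypothesis says that $\|x\|_K\leq(\delta/R)\|x\|_L$, so that $Z_K\subseteq(\delta/R)Z_L$. Apply the upper bound of Theorem~\ref{twosided} to $K$, and the lower bound to $L$:
$$\frac{V_{n-2}(K_\eta)}{V_n(K)}\leq\frac{\delta^2}{2R^2}\,V_2(Z_L)\leq\frac{\pi^2\delta^2}{R^2}\,\frac{V_{n-2}(L_\eta)}{V_n(L)}.$$
Now multiply by $V_n(K)^2$.
\end{proof}

In particular, when Shephard's problem fails by a large factor, as in Ball's example, all shadows of $K$ of co-dimension $2$ are smaller than those of $L$ by a comparable factor.

\section{When a body can turn to hide behind another}
\label{sec.hyper}

The case $d=1$ of the Main Theorem cannot be reduced to the case of translations. To see this, let $n\geq3$ and $0<\varepsilon<1$, let $B$ be the unit ball, and consider
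$$K=[0,e_1]+\varepsilon B,\qquad L=\{x\in2B\;|\;|x_1|\leq\varepsilon\}.$$
Each hyperplane $u^\perp$ contains a unit vector $w\perp e_1$, and $L_u$ contains $[0,w]+\varepsilon B_u$. So $L_u$ contains a congruent copy of $K_u$. However, $tL$ contains no translate of $K$ when $t<1/(2\varepsilon)$.

We shall prove the following more flexible statement.

\begin{theorem}
Let $K,L\subseteq\RR^n$ be convex bodies, where $n\geq2$, and let $\lambda>0$. Suppose that, for every unit vector $u$, there is an $(n-1)$-dimensional convex body $P\subseteq L_u$ such that
\begin{enumerate}
\item[(i)] $V_{n-1}(P)=V_{n-1}(K_u)$;
\item[(ii)] $V_{n-2}(P_v)\leq\lambda\,V_{n-2}((K_u)_v)$ for at least one unit vector $v\perp u$.
\end{enumerate}
Then
$$V_n(K)\leq\frac{4\pi^2}{e}\,\lambda\,V_n(L).$$
\label{general}
\end{theorem}

\begin{proof}
By continuity, the maximum
$$\delta=\max_u\frac{V_{n-1}(K_u)}{V_{n-1}(L_u)}$$
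is attained. Fix a maximizing direction $u$, and let $P$ and $v$ be as in the hypothesis. Put $\eta=u^\perp\cap v^\perp$, so that $(K_u)_v=K_\eta$ and $(L_u)_v=L_\eta$. Let
$$\sigma=\frac{V_{n-2}(P_v)}{V_{n-2}(L_\eta)}\in(0,1].$$
By (i) we have $V_{n-1}(P)=\delta\,V_{n-1}(L_u)$. Proposition~\ref{subset}, applied to $P\subseteq L_u$, therefore gives
$$\delta\leq\sigma\Big(1+\log\frac1\sigma\Big).$$
By (ii) we have $\sigma\,V_{n-2}(L_\eta)\leq\lambda\,V_{n-2}(K_\eta)$. It now follows from Corollary~\ref{twice} that
$$\frac{V_n(K)}{V_n(L)}\leq\frac{\pi^2\lambda\,\delta^2}{\sigma}\leq\pi^2\lambda\,\sigma\Big(1+\log\frac1\sigma\Big)^2.$$
Finally, the maximum of $e^{-t}(1+t)^2$ for $t\geq0$ is $4/e$.
\end{proof}

\begin{corollary}
Let $K,L\subseteq\RR^n$ be convex bodies. If, for every unit vector $u$, a unimodular map of $u^\perp$ carries $K_u$ into $L_u$, then
$$V_n(K)\leq\frac{4\pi^2}{e}\,V_n(L).$$
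\label{hyper}
\end{corollary}

\begin{proof}
Let $P$ be the image of $K_u$. Then (i) holds, and (ii) holds with $\lambda=1$ by Proposition~\ref{direction}.
\end{proof}

This proves the Main Theorem for $d=1$. The shadows may also be reshaped in non-affine ways, and the cost is then at most linear in the growth of their surface area.

\begin{corollary}
Let $K,L\subseteq\RR^n$ be convex bodies, where $n\geq3$. Suppose that each $L_u$ contains a convex body having the same volume as $K_u$ and at most $\lambda$ times its surface area, both measured within $u^\perp$. Then
$$V_n(K)\leq\frac{4\pi^2}{e}\,\lambda\,V_n(L).$$
\end{corollary}

\begin{proof}
By Cauchy's formula, the surface area of a convex body $P\subseteq u^\perp$ is a fixed multiple of the average of $V_{n-2}(P_v)$ over unit vectors $v\perp u$. So (ii) holds for some $v$.
\end{proof}

In \cite{CKK} the volume bound is deduced from a containment theorem: a translate of $K$ lies in $\frac{n}{n-1}L$. A weaker containment theorem holds in the present setting. By itself it would bound the volume ratio only by $3^n$.

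\begin{proposition}
Under the hypothesis of Corollary~\ref{hyper}, a unimodular map of $\RR^n$ carries $K$ into $3L$.
\label{contain}
\end{proposition}

\begin{proof}
Let $\rho_M(u)$ be the length of the longest chord of $M$ parallel to $u$. This is the radial function of $M-M$. If $\rho_K>\rho_L$ everywhere, then $L-L$ lies in the interior of $K-K$. That is impossible, because each $(L-L)_u$ contains a unimodular image of $(K-K)_u$. So we may fix $u$ with $\rho_K(u)\leq\rho_L(u)$.

Let $M$ be either body, and let $\rho=\rho_M(u)$. Translate $M$ so that $[0,\rho u]\subseteq M$. Since $\rho u$ lies on the boundary of $M-M$, there is a vector $y$ with $y\cdot u=1$ such that $0\leq y\cdot x\leq\rho$ for all $x\in M$. The unimodular shear $x\mapsto x+((y-u)\cdot x)u$ fixes $u$ and does not change $M_u$. After applying it, we have
$$[0,\rho u]\subseteq M\subseteq M_u+[0,\rho u].$$
If $z\in M_u$, then $z+su\in M$ for some $s\in[0,\rho]$. By convexity, $3M$ contains $z+su+[0,2\rho u]$, and hence contains $z+[\rho u,2\rho u]$. Thus $3M$ contains a translate of the cylinder $M_u+[0,\rho u]$.

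The hypothesis and the choice of $u$ provide a unimodular map that carries the cylinder for $K$ into the cylinder for $L$. The proposition follows.
\end{proof}

\section{Shadows of intermediate dimension}
\label{sec.dim}

For translations, higher co-dimensions are reached in \cite{CKK} by iterating the containment theorem. Proposition~\ref{contain} is too weak for that purpose, so we repeat the argument of Sections~\ref{sec.twice} and~\ref{sec.hyper} with subspaces in place of lines.

Throughout this section, $a\lesssim b$ means that $a\leq C^db$ for an absolute constant $C$, and $a\approx b$ means that $a\lesssim b$ and $b\lesssim a$.

As is customary for log-concave functions (see \cite{Ball-log,KM}), we replace $g_M$ by one of its level sets. For $t>0$, let
$$B_M(t)=\{x\;|\;g_M(x)\geq e^{-t}\}.$$
This is a symmetric convex body. Since $g_M$ is log-concave and $g_M(0)=1$,
\begin{equation}
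B_M(s)\subseteq\frac st\,B_M(t)\qquad(s\geq t).
\label{levels}
\end{equation}

\begin{proposition}
Let $M$ be a convex body in a Euclidean space of any dimension. If $H$ is a subspace of dimension $j$, where $1\leq j\leq2d$, then
$$\mu_M(H)\approx V_j(B_M(d)\cap H).$$
\label{levelset}
\end{proposition}

\begin{proof}
Let $b=V_j(B_M(d)\cap H)$. Clearly $\int_Hg_M\geq e^{-d}b$. In the other direction, (\ref{levels}) gives
\begin{align*}
\int_Hg_M&=\int_0^\infty e^{-s}\,V_j(B_M(s)\cap H)\,ds\\
&\leq b\int_0^\infty e^{-s}\big(1+(s/d)^{2d}\big)\,ds\leq(1+4^d)\,b.
\end{align*}
Now apply Proposition~\ref{dict}.
\end{proof}

The next theorem takes the place of Theorem~\ref{twosided}. It is a local version of Milman's theorem, in which the error depends on the number of dimensions projected away and not on $n$.

\begin{theorem}
Let $M\subseteq\RR^n$ be a convex body, and let $G$ be a subspace of dimension $2d$. There is a symmetric ellipsoid $\EE_M\subseteq G$ such that, for every subspace $H\subseteq G$ of dimension $j\geq1$,
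$$\frac{V_n(M)}{V_{n-j}(M_{H^\perp})}\approx V_j(\EE_M\cap H).$$
\label{ellipsoid}
\end{theorem}

\begin{proof}
Let $A=B_M(d)\cap G$, and let $\EE=\EE_M$ be the ellipsoid given by Theorem~\ref{milman} for $A$ in $G$. Put $m=2d$ and $W=G\cap H^\perp$.

Among the sections of the symmetric body $A$ parallel to $H$, the central one is the largest. Hence, by Fubini's theorem and~(\ref{rs2}),
\begin{align*}
c_1^m\,V_m(\EE)\leq V_m(A\cap\EE)&\leq V_j(A\cap H)\,V_{m-j}(\EE_W)\\
&\leq2^m\,V_m(\EE)\,\frac{V_j(A\cap H)}{V_j(\EE\cap H)}.
\end{align*}
Thus $V_j(\EE\cap H)\lesssim V_j(A\cap H)$. Exchanging the roles of $A$ and $\EE$ gives the reverse inequality. The theorem now follows from Proposition~\ref{levelset}.
\end{proof}

\begin{corollary}
Let $K,L\subseteq\RR^n$ be convex bodies, and let $2d\leq n$. Suppose that $V_{n-d}(K_\xi)\leq\delta\,V_{n-d}(L_\xi)$ for every subspace $\xi$ of co-dimension $d$. Then, for every subspace $\eta$ of co-dimension $2d$,
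$$V_n(K)\,V_{n-2d}(K_\eta)\lesssim\delta^2\,V_n(L)\,V_{n-2d}(L_\eta).$$
\label{twiced}
\end{corollary}

\begin{proof}
Let $G=\eta^\perp$ and $R=V_n(K)/V_n(L)$. The hypothesis says that $\mu_L(H)\leq(\delta/R)\,\mu_K(H)$ whenever $\dim H=d$.

Let $\EE_K,\EE_L\subseteq G$ be given by Theorem~\ref{ellipsoid}. Two positive definite quadratic forms can be diagonalized simultaneously. So $\EE_L=T\EE_K$, where $T$ is diagonal in some basis of $G$, with positive entries $t_1,\dots,t_{2d}$. Let $H$ be spanned by the first $d$ basis vectors. Then $\EE_L\cap H=T(\EE_K\cap H)$, so that
$$t_1\cdots t_d=\frac{V_d(\EE_L\cap H)}{V_d(\EE_K\cap H)}\approx\frac{\mu_L(H)}{\mu_K(H)}\leq\frac\delta R.$$
The same bound holds for $t_{d+1}\cdots t_{2d}$. Therefore
$$\frac1R\,\frac{V_{n-2d}(K_\eta)}{V_{n-2d}(L_\eta)}=\frac{\mu_L(G)}{\mu_K(G)}\approx\frac{V_{2d}(\EE_L)}{V_{2d}(\EE_K)}=t_1\cdots t_{2d}\lesssim\frac{\delta^2}{R^2},$$
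which is the assertion.
\end{proof}

We can now complete the proof of the Main Theorem.

\begin{theorem}
Let $K,L\subseteq\RR^n$ be convex bodies, and let $1\leq d\leq n-1$. Suppose that, for every subspace $\xi$ of co-dimension $d$, a unimodular map of $\xi$ carries $K_\xi$ into $L_\xi$. Then $V_n(K)\leq C^dV_n(L)$, where $C$ is an absolute constant.
\label{codim}
\end{theorem}

When the dimension $k=n-d$ of the shadows is fixed, exponential growth cannot be avoided, even for translations. Following the examples in \cite{CKK}, let $\triangle$ be an $n$-simplex, and take
$$L=\triangle,\qquad K=\tfrac{k}{k+1}\,\triangle+\tfrac{1}{k+1}\big(-\tfrac1k\triangle\big).$$
Every $k$-dimensional convex body $P$ contains a translate of $-\frac1kP$. So each $k$-dimensional shadow of $L$ contains a translate of the shadow of $K$. Since $V_{n-j,j}(\triangle,-\triangle)=\binom njV_n(\triangle)$ (see \cite{RS1,Schneider}), the Cauchy--Schwarz inequality gives
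\begin{equation}
\frac{V_n(K)}{V_n(L)}=\Big(\frac{k}{k+1}\Big)^n\sum_{j=0}^n\binom nj^2k^{-2j}\geq\frac{1}{n+1}\Big(1+\frac1k\Big)^n.
\label{lower}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{codim}]
Suppose first that $2d\leq n$. Choose $\xi$ of co-dimension $d$ that maximizes
$$\delta=\frac{V_{n-d}(K_\xi)}{V_{n-d}(L_\xi)}\leq1.$$
Write $P=K_\xi$ and $Q=L_\xi$, and regard them as convex bodies in $\xi$. Let $\psi$ be a unimodular map with $\psi P\subseteq Q$, and let $T$ be its linear part.

Since $\psi P\subseteq Q$ and $V_{n-d}(\psi P)=\delta\,V_{n-d}(Q)$, we have $\delta\,g_{\psi P}\leq g_Q$. By~(\ref{covar}) and~(\ref{levels}),
$$TB_P(d)=B_{\psi P}(d)\subseteq B_Q\Big(d+\log\frac1\delta\Big)\subseteq sB_Q(d),$$
where $s=1+\frac1d\log\frac1\delta$. Note that $s^d\leq1/\delta$.

Since $\dim\xi\geq d$, Theorem~\ref{grinberg} provides a $d$-dimensional subspace $F\subseteq\xi$ such that
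$$V_d(B_P(d)\cap F)\leq V_d(TB_P(d)\cap F).$$
(If $\dim\xi=d$, take $F=\xi$.) The right side is at most $\delta^{-1}V_d(B_Q(d)\cap F)$. By Proposition~\ref{levelset}, applied in $\xi$,
$$\mu_P(F)\lesssim\delta^{-1}\mu_Q(F).$$
With $\eta=\xi\cap F^\perp$, this reads
$$\frac{V_{n-d}(K_\xi)}{V_{n-2d}(K_\eta)}\lesssim\frac1\delta\,\frac{V_{n-d}(L_\xi)}{V_{n-2d}(L_\eta)},\quad\hbox{or}\quad\delta^2\,V_{n-2d}(L_\eta)\lesssim V_{n-2d}(K_\eta).$$
Because $\delta$ is the maximal ratio, Corollary~\ref{twiced} applies. It gives
$$V_n(K)\,V_{n-2d}(K_\eta)\lesssim V_n(L)\,V_{n-2d}(K_\eta),$$
so that $V_n(K)\lesssim V_n(L)$.

Now suppose that $2d>n$, and put $k=n-d$. Let $A=(K-K)^\circ$ and $B=(L-L)^\circ$. For each $k$-dimensional subspace $\xi$, a unimodular linear map of $\xi$ carries $(K-K)_\xi$ into $(L-L)_\xi$. Take polars in $\xi$. It follows that a unimodular linear map of $\xi$ carries $B\cap\xi$ into $A\cap\xi$.

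The inner integral in~(\ref{bp}) is invariant under such maps and is monotone under inclusion. Hence $V_n(B)\leq V_n(A)$. By~(\ref{santalo}) and~(\ref{rs1}),
$$V_n(K)\leq V_n(K-K)\leq\frac{\kappa_n^2}{V_n(A)}\leq\frac{\kappa_n^2}{V_n(B)}\leq\frac{V_n(L-L)}{c_0^n}\leq\Big(\frac4{c_0}\Big)^nV_n(L).$$
Since $n<2d$, this completes the proof.
\end{proof}

\section{Concluding remarks and open questions}
\label{sec.conclusion}

Let $r_{n,d}$ and $a_{n,d}$ be the largest volume ratios $V_n(K)/V_n(L)$ that can occur when shadows of co-dimension $d$ are covered by means of rigid motions and of unimodular maps, respectively. We have shown that
$$r_{n,d}\leq a_{n,d}\leq C^d\quad\hbox{and}\quad a_{n,1}\leq4\pi^2/e.$$
In the plane the three kinds of covering coincide, and the best constant is $3/2$; see \cite{CKK}. For translations it is conjectured in \cite{CKK} that the ratio never exceeds $n/(n-1)$ when $d=1$.

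\begin{question}
Do $r_{n,1}$ and $a_{n,1}$ tend to $1$ as $n\to\infty$? Are they bounded by $n/(n-1)$?
\end{question}

Our method loses a constant factor in Theorem~\ref{twosided}, so a positive answer would need a further idea. Part of this loss may be removable. The upper bound in that theorem is attained by a disc in the plane. For a triangle, the lower bound holds with equality if $1/(2\pi^2)$ is replaced by $1/6$.

\begin{question}
Does Theorem~\ref{twosided} hold in all dimensions with $1/6$ in place of $1/(2\pi^2)$?
\end{question}

By~(\ref{lower}), the exponential order in Theorem~\ref{codim} is correct when $n-d$ is bounded. For shadows of large dimension we know of no matching example.

\begin{question}
What are the orders of $\log r_{n,d}$ and $\log a_{n,d}$? In particular, are these quantities bounded when $d\leq n/2$?
\end{question}

Finally, the map constructed in Proposition~\ref{contain} involves shears, even when every shadow is covered by a rigid motion. The examples in \cite{AC} show that some dilation of $L$ is necessary if shears are to be avoided.

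\begin{question}
Is there an absolute constant $C$ such that, whenever each $L_u$ contains a congruent copy of $K_u$, the body $CL$ contains a congruent copy of $K$?
\end{question}

\end{document}
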